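\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\KK{\mathbb{K}}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\title{The integrality gap of weighted subspace packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
In this paper, we study the integrality gap of the weighted linear matroid
$k$-parity problem, for the LP relaxation with one inequality for each vector
subspace. We show that the gap is at most $k-1+1/k$ over every field.
This extends the F\"uredi--Kahn--Seymour theorem on $k$-uniform hypergraphs
from sets to subspaces. For arbitrary subspaces, it was known for $k=2$.
For $k \geq 3$, the bound is attained if a projective plane of order $k-1$
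exists, and we show that it drops to $k-1$ otherwise.
The proof is a local ratio argument in which weighted flags serve as potentials.
As applications, we obtain a deterministic LP-relative approximation algorithm
and a sharp rounding theorem for Brascamp--Lieb polytopes.
\end{abstract}

\noindent
MSC-classifications: 90C27, 05B35, 68W25

\section{Introduction}

Let $\KK$ be a field, let $k \geq 2$, and let $S_1,\ldots,S_m$ be nonzero
subspaces of $\KK^n$ of dimension at most $k$.
A set $M \subseteq [m] := \{1,\ldots,m\}$ is a {\em packing} if the sum
$S_M := \sum_{e \in M} S_e$ is direct.
For a weight vector $w \in \RR^m_{\geq 0}$, we compare the following two problems.
\begin{description}
\item[Weighted subspace packing problem:]
Maximize $w(M) := \sum_{e \in M} w_e$ over all packings $M$.
\item[Fractional relaxation:]
\begin{eqnarray}
\mbox{Max.} && \sum_{e=1}^m w_e x_e \nonumber \\
\mbox{s.t.} && \sum_{e=1}^m x_e \dim (S_e \cap X) \leq \dim X
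\quad (X: \mbox{subspace of } \KK^n), \nonumber \\
&& x \in \RR^m_{\geq 0}. \label{eqn:LP}
\end{eqnarray}
\end{description}
Their optimal values are denoted by $\nu_w$ and $\tau^*_w$, respectively.
The characteristic vector of a packing is feasible in (\ref{eqn:LP}), so
$\nu_w \leq \tau_w^*$. The first problem is also called
{\em weighted linear matroid $k$-parity}, and the second goes back to the
fractional matroid matchings of Vande Vate~\cite{VandeVate}.
Our question is how large the {\em integrality gap} $\tau_w^*/\nu_w$ can be.

For coordinate subspaces, the two problems are matching and fractional matching
in a hypergraph, and the answer is classical. Let
\[
\rho_k := k-1+\frac{1}{k}.
\]
F\"uredi~\cite{Furedi} proved the bound $\rho_k$ for unit weights, and showed that
it improves to $k-1$ if $k \geq 3$ and the hypergraph contains no projective plane
of order $k-1$. F\"uredi, Kahn, and Seymour~\cite{FKS} proved the bound $\rho_k$
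for all weights, and Chan and Lau~\cite{ChanLau} made it algorithmic.
Lee, Sviridenko, and Vondr\'ak~\cite{LSV} conjectured the same bound for weighted
$k$-matchoids, and this was recently confirmed by Cong and Zhao~\cite{CongZhao}.
A linearly represented matchoid is the case where $\KK^n$ has a fixed direct sum
decomposition and each $S_e$ is spanned by vectors taken from distinct summands.
The summands then play the role of vertices.

General subspaces admit no such decomposition, and less is known about them.
If $X$ in (\ref{eqn:LP}) ranges only over the flats spanned by given generators
of the $S_e$, then the gap is unbounded already for $k=2$~\cite{LSV}.
With all subspaces $X$ allowed, Hirai~\cite{HiraiPolytopes} recently showed that
the gap for $k=2$ is $\rho_2 = 3/2$, through the noncommutative rank of
skew-symmetric symbolic matrices. For $k \geq 3$, we know of no earlier bound
better than $k$, which a greedy argument gives.

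Our main result answers the question for all $k$.
\begin{Thm}\label{thm:main}
Let $\KK$ be any field.
\begin{itemize}
\item[(1)] Every instance satisfies $\tau_w^* \leq (k-1+1/k)\, \nu_w$.
\item[(2)] If $k=2$, or if a projective plane of order $k-1$ exists, then
equality holds in (1) for some instance with unit weights.
\item[(3)] For all other $k$, every instance satisfies $\tau_w^* \leq (k-1)\, \nu_w$.
\end{itemize}
\end{Thm}
Part (2) is the classical hypergraph example; parts (1) and (3) are the new
statements. Thus the worst-case gap is exactly $\rho_k$ whenever $k-1$ is a prime
power, whereas for $k=7$ it is at most $6$, by the Bruck--Ryser
theorem~\cite{BruckRyser}. We have not found the weighted statement (3) in the
literature even for hypergraphs.

Part (1) has an algorithmic version, in which we count arithmetic operations and
comparisons.
\begin{Thm}\label{thm:algorithm}
Given bases of $S_1,\ldots,S_m$, rational weights $w$, and a rational
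$\epsilon \in (0,1)$, we can deterministically find a packing $M$ with
\[
w(M) \geq \frac{1-\epsilon}{k-1+1/k}\, \tau_w^*
\]
by $O(m^4 n^5 (m+n)^3 \epsilon^{-2})$ operations in $\KK$ and $\QQ$.
\end{Thm}
For large $k$, local search achieves better factors relative to
$\nu_w$~\cite{SingerThiery}. The guarantee above is relative to $\tau_w^*$, for
which Theorem~\ref{thm:main}~(2) shows that $\rho_k$ cannot be improved in general.

The proofs use the local ratio technique~\cite{BarYehudaEven}.
In place of vertex potentials we use weighted flags of subspaces.
These are the uncrossed dual solutions of (\ref{eqn:LP}), which
Hirai~\cite{HiraiHoro} treats as points of a Euclidean building.
A potential $F$ is updated by raising it along one subspace $S_e$. This is the
Busemann subgradient step of~\cite{HiraiHoro}, with the step length chosen as in the
local ratio method. For matroid intersection it becomes the update rule of Garg,
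Jordan, and Svensson~\cite{GJS}, who recover a solution for two matroids by means
of matroid kernels. We recover a solution in a different way: a packing $M$ is
charged for the intersections of $S_M$ with the members of the flag. This charge is
a dual form of the intersection-dimension invariant which B\'erczi et
al.~\cite{BDLSV} use for the matroid secretary problem.
An exchange lemma (Lemma~\ref{lem:exchange}) shows that a step of length $g$ gains
at least $g$ in the charged objective. On the fractional side, the step costs at
most $(k-(k-1)x_e)g$, where $x$ solves a residual LP. It remains to find an index
with $x_e \geq 1/k$. We obtain it by making the weights linearly independent over
$\QQ$, which forces an optimal flag to have many distinct levels.
The count of these levels, and the appeal to Brooks' theorem in the extremal case,
follow the pattern of F\"uredi's argument for hypergraphs~\cite{Furedi}.

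Section~\ref{sec:preliminaries} introduces potentials and proves the exchange
lemma. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}~(1), (3) and
Theorem~\ref{thm:algorithm}. Section~\ref{sec:applications} gives applications to
random packings and Brascamp--Lieb polytopes. In Section~\ref{sec:relation}, we
check that (\ref{eqn:LP}) specializes to the usual LPs for hypergraphs and linear
matchoids, which also gives Theorem~\ref{thm:main}~(2).

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Linear algebra}
We write $\langle \cdot \rangle$ for the linear span.
A {\em complete flag} ${\cal Y}$ is a chain
$\{0\} = Y_0 \subset Y_1 \subset \cdots \subset Y_n = \KK^n$ with $\dim Y_i = i$.
For a subspace $U$, let
\[
J_{\cal Y}(U) := \{ i \in [n] \mid U \mbox{ contains a vector of }
Y_i \setminus Y_{i-1} \}.
\]
\begin{Lem}\label{lem:jump}
Write $J = J_{\cal Y}$, and let $U,U'$ be subspaces.
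\begin{itemize}
\item[(1)] $\dim (U \cap Y_i) = |J(U) \cap [i]|$. In particular, $\dim U = |J(U)|$.
\item[(2)] $U \subseteq U'$ implies $J(U) \subseteq J(U')$.
In general, $\dim (U \cap U') \leq |J(U) \cap J(U')|$.
\item[(3)] If the sets $J(S_e)$ $(e \in M)$ are pairwise disjoint, then $M$ is a
packing and $J(S_M) = \bigcup_{e \in M} J(S_e)$.
\end{itemize}
\end{Lem}
\begin{proof}
(1). The difference $\dim (U \cap Y_i) - \dim (U \cap Y_{i-1})$ is $1$ for
$i \in J(U)$ and $0$ otherwise.
(2). The first claim is clear from the definition. It gives
$J(U \cap U') \subseteq J(U) \cap J(U')$.
(3). By (2), $J(S_M)$ contains the union, whose size is
$\sum_{e \in M} \dim S_e \geq \dim S_M = |J(S_M)|$. Hence equality holds.
\end{proof}

We also use the following standard fact; see e.g.\ \cite[Section 2.1]{HiraiHoro}.
\begin{Lem}\label{lem:basis}
Given two chains of subspaces in a finite-dimensional vector space, there is a basis
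such that each member of either chain is spanned by a part of this basis.
\end{Lem}
For a complete flag and a single subspace of $\KK^n$, Gaussian elimination finds
such a basis in $O(n^3)$ operations.

\subsection{Potentials}
Take a basis $v_1,\ldots,v_n$ of $\KK^n$ and reals $p_1,\ldots,p_n \geq 0$.
The decreasing family $F = (F_t)_{t \in \RR}$ of subspaces
\begin{equation}\label{eqn:potential}
F_t := \langle v_i \mid p_i \geq t \rangle
\end{equation}
is called a {\em potential}, and the $p_i$ are its {\em levels}.
Note that $F_t = \KK^n$ for $t \leq 0$.
The potential whose levels are all zero is denoted by $O$.
We write $F \preceq G$ if $F_t \subseteq G_t$ for all $t$.
For a subspace $U$, define
\[
F[U] := \int_0^{\infty} \dim (U \cap F_t)\, {\rm d}t,
\qquad |F| := F[\KK^n] = \sum_{i=1}^n p_i.
\]
For a nonzero vector $v$, let
$F[v] := F[\langle v \rangle] = \max \{ t \mid v \in F_t \}$.
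If the indices are ordered so that $p_1 \geq \cdots \geq p_n$, and ${\cal X}$ is the
flag $X_i = \langle v_1,\ldots,v_i \rangle$, then we write $F = (p,{\cal X})$.
In this case Lemma~\ref{lem:jump}~(1) gives
\begin{equation}\label{eqn:levels}
F[U] = \sum_{i \in J_{\cal X}(U)} p_i.
\end{equation}
In the language of~\cite{HiraiHoro}, the map $F \mapsto -F[U]$ is the Busemann
function of $U$.

Potentials are the dual solutions of (\ref{eqn:LP}). Since we need this fact for
real weights and for an enlarged family of subspaces, we include the proof.
\begin{Lem}[{\cite{GroflinHoffman}; see \cite[Section 3.1]{HiraiHoro}}]\label{lem:duality}
Let $(U_a)_{a \in A}$ be a finite family of nonzero subspaces, and let
$c \in \RR^A_{\geq 0}$. Let $P$ be the set of $y \in \RR^A_{\geq 0}$ with
$\sum_a y_a \dim (U_a \cap X) \leq \dim X$ for all subspaces $X$.
\begin{itemize}
\item[(1)] $P$ is a polytope in $[0,1]^A$, and $\sum_a y_a G[U_a] \leq |G|$ for
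every $y \in P$ and every potential $G$.
\item[(2)] $\max_{y \in P} c^{\top} y =
\min \{ |G| \mid G: \mbox{potential},\ G[U_a] \geq c_a\ (a \in A) \}$.
\item[(3)] If $y$ and $G$ are optimal in (2), then $G[U_a] = c_a$ whenever $y_a > 0$,
and $\sum_a y_a \dim (U_a \cap G_t) = \dim G_t$ for all $t > 0$.
\end{itemize}
\end{Lem}
\begin{proof}
(1). The coefficients lie in $\{0,1,\ldots,n\}$, so only finitely many of the
inequalities are distinct. Taking $X = U_a$ gives $y_a \leq 1$. For the last claim,
integrate the inequality for $X = G_t$ over $t > 0$.

(2). By (1), the maximum is at most the minimum. By LP duality, the maximum equals
the least value of $\sum_X \lambda(X) \dim X$ over finitely supported functions
$\lambda \geq 0$ on nonzero subspaces with
$\sum_X \lambda(X) \dim (U_a \cap X) \geq c_a$ for all $a$.
Among the optimal $\lambda$, take one maximizing $\sum_X \lambda(X) (\dim X)^2$.
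It exists, because all these sums depend only on the total mass given to each of
the finitely many distinct inequalities, and the optimal mass vectors form a
compact set. Suppose that the support contains incomparable $X$ and $Y$.
Remove a small mass from each of $X,Y$, and add the same mass to each of
$X \cap Y$, $X+Y$, discarding any mass on $\{0\}$.
The objective value is unchanged, and feasibility is kept because
\[
\dim (U \cap X) + \dim (U \cap Y) \leq \dim (U \cap X \cap Y) + \dim (U \cap (X+Y))
\]
for every subspace $U$. The sum of squares strictly increases, a contradiction.
Hence the support lies in a complete flag ${\cal Y}$.
Let $q_i := \sum_{j \geq i} \lambda(Y_j)$ and $G := (q,{\cal Y})$.
Then $G[U] = \sum_X \lambda(X) \dim (U \cap X)$ for all $U$. So $G$ is feasible, and
$|G|$ equals the maximum.

(3). Equality holds throughout $c^{\top} y \leq \sum_a y_a G[U_a] \leq |G|$.
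The first equality gives the first claim. By the second, the nonnegative
left-continuous step function $t \mapsto \dim G_t - \sum_a y_a \dim (U_a \cap G_t)$
has zero integral over $(0,\infty)$, and hence vanishes there.
\end{proof}

\subsection{Raising a potential}
Let $F$ be a potential, $S$ a subspace, and $g > 0$.
{\em Raising $F$ along $S$ by $g$} produces the family $F'$ defined by
\begin{equation}\label{eqn:raise}
F'_t := F_t + (S \cap F_{t-g}) \quad (t \in \RR).
\end{equation}
By Lemma~\ref{lem:basis}, the basis in (\ref{eqn:potential}) can be chosen so that
$S = \langle v_i \mid i \in J \rangle$ for some $J \subseteq [n]$.
Then $F'$ is the potential obtained by adding $g$ to $p_i$ for each $i \in J$.
Consequently,
\begin{equation}\label{eqn:raise_values}
F \preceq F', \qquad |F'| = |F| + g \dim S, \qquad F'[S] = F[S] + g \dim S.
\end{equation}

The next lemma describes the effect on another subspace $U$. If the value of $U$
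rises by less than $g$, then $S$ can be added to $U$ at a known cost.
\begin{Lem}[Exchange lemma]\label{lem:exchange}
Let $F'$ be given by (\ref{eqn:raise}). If a subspace $U$ satisfies
$F'[U] < F[U] + g$, then
\[
U \cap S = \{0\} \quad \mbox{and} \quad F[U+S] = F'[U] + F[S].
\]
\end{Lem}
\begin{proof}
Consider two decreasing chains of subspaces of $S$:
\[
A_t := S \cap F_t, \qquad B_t := S \cap (U + F_t) \qquad (t \in \RR).
\]
Since $F'_t = F_t + A_{t-g}$ and $A_{t-g} \cap F_t = A_t$, we have
\begin{align*}
\dim F'_t - \dim F_t &= \dim A_{t-g} - \dim A_t, \\
\dim (U + F'_t) - \dim (U + F_t) &= \dim A_{t-g} - \dim (A_{t-g} \cap B_t).
\end{align*}
Subtract the second equation from the first to obtain
\begin{equation}\label{eqn:difference}
\dim (U \cap F'_t) - \dim (U \cap F_t) = \dim (A_{t-g} \cap B_t) - \dim A_t.
\end{equation}
By Lemma~\ref{lem:basis}, there are a basis $(s_j)$ of $S$ and numbers
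$\alpha_j \in [0,\infty)$, $\beta_j \in [\alpha_j,\infty]$ such that
$A_t = \langle s_j \mid \alpha_j \geq t \rangle$ and
$B_t = \langle s_j \mid \beta_j \geq t \rangle$ for all $t$.
Then $F[S] = \sum_j \alpha_j$, and integrating (\ref{eqn:difference}) gives
\[
F'[U] - F[U] = \sum_j \bigl( \min (\alpha_j + g, \beta_j) - \alpha_j \bigr)
= \sum_j \min (g, \beta_j - \alpha_j).
\]
All terms are nonnegative and their sum is less than $g$. So every $\beta_j$ is
finite, and
\begin{equation}\label{eqn:beta}
F'[U] - F[U] = \sum_j \beta_j - F[S].
\end{equation}
In particular $B_t = \{0\}$ for large $t$. As $U \cap S \subseteq B_t$, we get
$U \cap S = \{0\}$. Therefore
\[
\dim ((U+S) \cap F_t) - \dim (U \cap F_t)
= \dim S - \dim (U+S+F_t) + \dim (U+F_t) = \dim B_t.
\]
Integration gives $F[U+S] - F[U] = \sum_j \beta_j$.
Combine this with (\ref{eqn:beta}).
\end{proof}

\section{Proof and algorithm}\label{sec:proof}

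\subsection{Formulation}
For the induction, we attach an integral and a fractional problem to every
potential $F$. For a packing $M$, let $\Phi_F(M) := w(M) - F[S_M]$, and let $\nu(F)$
be the maximum of $\Phi_F$ over all packings. Let $\tau(F)$ be the optimal value of
\begin{eqnarray}
\mbox{Min.} && |G| - |F| \nonumber \\
\mbox{s.t.} && G[S_e] \geq w_e \quad (e \in [m]), \nonumber \\
&& G: \mbox{potential with } G \succeq F. \label{eqn:residual_dual}
\end{eqnarray}
Then $\nu(O) = \nu_w$, and $\tau(O) = \tau_w^*$ by Lemma~\ref{lem:duality}~(2).

Let $g_e := w_e - F[S_e]$ and $E(F) := \{ e \in [m] \mid g_e > 0 \}$.
For $e \in E(F)$, let $F^e$ be the potential obtained by raising $F$ along $S_e$ by
$g_e$. By (\ref{eqn:raise_values}),
\begin{equation}\label{eqn:shrink}
E(F^e) \subseteq E(F) \setminus \{e\}.
\end{equation}
If $E(F) = \emptyset$, then the choices $G = F$ and $M = \emptyset$ show that
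$\tau(F) = 0 \leq \nu(F)$.

We estimate how $\nu$ and $\tau$ change from $F$ to $F^e$, starting with $\nu$.
\begin{Lem}\label{lem:nu}
Let $e \in E(F)$, and let $M'$ be a packing. Put $M := M' \cup \{e\}$ if
$F^e[S_{M'}] < F[S_{M'}] + g_e$, and $M := M'$ otherwise. Then $M$ is a packing with
$\Phi_F(M) \geq \Phi_{F^e}(M') + g_e$. In particular,
\[
\nu(F) \geq \nu(F^e) + g_e.
\]
\end{Lem}
\begin{proof}
In the second case, the inequality is immediate.
In the first case, Lemma~\ref{lem:exchange} gives $S_{M'} \cap S_e = \{0\}$. Hence
$e \notin M'$ and $M$ is a packing. The same lemma gives
\[
\Phi_F(M) = w(M') + w_e - F^e[S_{M'}] - F[S_e] = \Phi_{F^e}(M') + g_e. \qedhere
\]
\end{proof}

To handle $\tau$, fix a representation (\ref{eqn:potential}) of $F$.
The condition $G \succeq F$ is equivalent to $G[v_i] \geq p_i$ $(i \in [n])$, and it
implies $G[S_e] \geq w_e$ for $e \notin E(F)$. Thus, up to the constant $|F|$,
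problem (\ref{eqn:residual_dual}) is the minimization problem of
Lemma~\ref{lem:duality} for the subspaces $S_e$ $(e \in E(F))$ together with the
lines $\langle v_i \rangle$ $(i \in [n])$. Its minimum is attained, and
$|F| + \tau(F)$ is the optimal value of the {\em residual LP}
\begin{eqnarray}
\mbox{Max.} && \sum_{e \in E(F)} w_e x_e + \sum_{i=1}^n p_i z_i \nonumber \\
\mbox{s.t.} && \ell(X) := \sum_{e \in E(F)} x_e \dim (S_e \cap X)
+ \sum_{i :\, v_i \in X} z_i \leq \dim X \quad (X: \mbox{subspace}), \nonumber \\
&& x \in \RR^{E(F)}_{\geq 0},\ z \in \RR^n_{\geq 0}. \label{eqn:residual}
\end{eqnarray}

\begin{Lem}\label{lem:tau}
If $(x,z)$ is optimal in (\ref{eqn:residual}), then for every $e \in E(F)$ we have
\[
\tau(F) \leq \tau(F^e) + \bigl( k - (k-1) x_e \bigr) g_e.
\]
\end{Lem}
\begin{proof}
Let $s := \dim S_e$, and let $G$ attain $\tau(F^e)$. By (\ref{eqn:raise_values}),
\[
|G| = |F| + s g_e + \tau(F^e), \qquad
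G[S_e] \geq F^e[S_e] = w_e + (s-1) g_e.
\]
Also $G[S_f] \geq w_f$ for all $f$, and $G[v_i] \geq p_i$ for all $i$.
Lemma~\ref{lem:duality}~(1) yields
\[
|G| \geq \sum_{f \in E(F)} x_f G[S_f] + \sum_{i=1}^n z_i G[v_i]
\geq |F| + \tau(F) + (s-1) x_e g_e.
\]
Hence $\tau(F) - \tau(F^e) \leq (1 + (s-1)(1-x_e)) g_e$.
Since $x_e \leq 1$, we may replace $s$ by $k$.
\end{proof}

\subsection{Generic weights}
We next look for a large component $x_e$. Let $\Lambda \subseteq \RR$ be the
$\QQ$-linear span of the levels $p_1,\ldots,p_n$ of $F$. We call $w$ {\em generic}
for $F$ if the numbers $w_e$ $(e \in E(F))$ are linearly independent in the
$\QQ$-vector space $\RR/\Lambda$. Since $\Lambda$ is countable, any $w$ becomes
generic after an arbitrarily small change of its components in $E(F)$.
A sufficiently small change preserves $E(F)$, and hence the feasible region of
(\ref{eqn:residual}).

Suppose that $E(F) \neq \emptyset$ and that $w$ is generic for $F$.
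Let $(x,z)$ be optimal in (\ref{eqn:residual}), and let $G = (q,{\cal Y})$ be optimal
in (\ref{eqn:residual_dual}). Define
\[
N := \{ e \in E(F) \mid x_e > 0 \}, \quad
I := \{ i \in [n] \mid q_i \notin \Lambda \}, \quad
\Theta := \{ q_i \mid i \in I \},
\]
and $J_e := J_{\cal Y}(S_e)$. By Lemma~\ref{lem:duality}~(3) and (\ref{eqn:levels}),
\begin{equation}\label{eqn:slackness}
w_e = \sum_{i \in J_e} q_i \quad (e \in N), \qquad
G[v_j] = p_j \quad \mbox{if } z_j > 0.
\end{equation}
For a positive level $\theta$ of $G$, let
\[
n_{\theta} := |\{ i \in [n] \mid q_i = \theta \}|, \qquad
a_{\theta e} := |\{ i \in J_e \mid q_i = \theta \}|,
\]
and let $G_{\theta+}$ denote $G_t$ for $t$ slightly larger than $\theta$.
By Lemma~\ref{lem:duality}~(3), the inequality in (\ref{eqn:residual}) is tight for
both $G_{\theta}$ and $G_{\theta+}$. Take the difference of these two equations.
By Lemma~\ref{lem:jump}~(1) and (\ref{eqn:slackness}), it reads
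\begin{equation}\label{eqn:level_equation}
\sum_{e \in N} a_{\theta e} x_e + \sum_{j :\, p_j = \theta} z_j = n_{\theta}.
\end{equation}

\begin{Lem}\label{lem:generic}
In this setting, the following hold.
\begin{itemize}
\item[(1)] $\sum_{e \in N} a_{\theta e} x_e = n_{\theta}$ for every $\theta \in \Theta$.
\item[(2)] $1 \leq |N| \leq |\Theta|$.
\end{itemize}
\end{Lem}
\begin{proof}
(1). A number $\theta \in \Theta$ is positive and differs from every $p_j$.
Apply (\ref{eqn:level_equation}).

(2). For $e \in E(F)$ we have $G[S_e] > F[S_e]$. Together with $G \succeq F$, this
gives $|G| > |F|$. On the other hand, $\sum_i p_i z_i \leq |F|$ because
$z_i \leq 1$. Since the objective value of $(x,z)$ is $|G|$, we get
$N \neq \emptyset$. By (\ref{eqn:slackness}), each $w_e$ $(e \in N)$ is congruent
modulo $\Lambda$ to an integer combination of $\Theta$. These $|N|$ numbers are
linearly independent in $\RR/\Lambda$, so $|N| \leq |\Theta|$.
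\end{proof}

The following consequence holds for all weights, generic or not.
\begin{Prop}\label{prop:good_index}
If $E(F) \neq \emptyset$, then some $e \in E(F)$ satisfies
$\tau(F) \leq \tau(F^e) + \rho_k g_e$.
\end{Prop}
\begin{proof}
The feasible region of (\ref{eqn:residual}) has finitely many vertices. So we can
choose a generic perturbation $\tilde w$ of $w$ such that every vertex optimal for
$\tilde w$ is also optimal for $w$. Let $(x,z)$ be such a vertex, and apply
Lemma~\ref{lem:generic} to $\tilde w$. Since
$\sum_{\theta \in \Theta} a_{\theta e} \leq |J_e| \leq k$, we have
\[
k \sum_{e \in N} x_e \geq \sum_{\theta \in \Theta} \sum_{e \in N} a_{\theta e} x_e
= \sum_{\theta \in \Theta} n_{\theta} \geq |\Theta| \geq |N| \geq 1.
\]
Thus $x_e \geq 1/k$ for some $e \in N$. Now apply Lemma~\ref{lem:tau} to the original
$w$, and note that $k - (k-1)/k = \rho_k$.
\end{proof}

\begin{Thm}\label{thm:rho}
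For every potential $F$, we have $\tau(F) \leq \rho_k\, \nu(F)$.
\end{Thm}
\begin{proof}
We use induction on $|E(F)|$; the case $E(F) = \emptyset$ was noted above.
Take $e$ as in Proposition~\ref{prop:good_index}. By (\ref{eqn:shrink}), the
induction hypothesis applies to $F^e$. With Lemma~\ref{lem:nu}, we obtain
\[
\tau(F) \leq \tau(F^e) + \rho_k g_e \leq \rho_k (\nu(F^e) + g_e)
\leq \rho_k\, \nu(F). \qedhere
\]
\end{proof}
The case $F = O$ is Theorem~\ref{thm:main}~(1).

\subsection{The case without projective planes}
For $k \geq 3$, a projective plane of order $k-1$ is a family of $k$-subsets of a
$(k^2-k+1)$-set such that any two points lie in exactly one member.
We use Brooks' theorem~\cite{Brooks} in the following form: if $\Delta \geq 3$, then
a graph with maximum degree at most $\Delta$ and with no clique on $\Delta+1$
vertices is $\Delta$-colorable.

\begin{Thm}\label{thm:k-1}
Suppose that $k \geq 3$ and that no projective plane of order $k-1$ exists.
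For every potential $F$, we have $\tau(F) \leq (k-1)\, \nu(F)$.
\end{Thm}
\begin{proof}
We use induction on $|E(F)|$, over all pairs $(F,w)$. Let $E(F) \neq \emptyset$.
Under small changes of $(w_e)_{e \in E(F)}$, both $\nu(F)$ and $\tau(F)$ vary
continuously, the latter by (\ref{eqn:residual}). So we may assume that $w$ is
generic for $F$, and use the notation of Lemma~\ref{lem:generic}.
If $x_e \geq 1/(k-1)$ for some $e$, then Lemma~\ref{lem:tau} gives
$\tau(F) \leq \tau(F^e) + (k-1) g_e$, and we conclude as in Theorem~\ref{thm:rho}.
Assume from now on that $x_e < 1/(k-1)$ for all $e \in N$.
We construct a good packing directly.

First we determine the structure of the sets $J_e$.
For $\theta \in \Theta$, let $d_{\theta} := \sum_{e \in N} a_{\theta e}$.
Lemma~\ref{lem:generic}~(1) gives $d_{\theta} > (k-1) n_{\theta}$, and hence
$d_{\theta} \geq (k-1) n_{\theta} + 1 \geq k$. By Lemma~\ref{lem:generic}~(2),
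\[
k |\Theta| \leq \sum_{\theta \in \Theta} d_{\theta}
= \sum_{e \in N} |J_e \cap I| \leq k |N| \leq k |\Theta|.
\]
So equality holds throughout. Therefore $d_{\theta} = k$ and $n_{\theta} = 1$ for
all $\theta \in \Theta$, and $|J_e \cap I| = k$ for all $e \in N$. In other words,
each $J_e$ $(e \in N)$ is a $k$-subset of $I$, and each $i \in I$ lies in $J_e$ for
exactly $k$ indices $e \in N$.

Next we partition $N$ into packings. Join distinct $e,f \in N$ by an edge if
$J_e \cap J_f \neq \emptyset$. This graph has maximum degree at most
$\Delta := k(k-1)$. Suppose that it has a clique $K$ on $\Delta+1$ vertices.
Each $e \in K$ then has exactly $\Delta$ neighbors, all of them in $K$, and
$|J_e \cap J_f| = 1$ for each neighbor $f$. Every point covered by the sets $J_e$
$(e \in K)$ lies in exactly $k$ of them, so they cover $|K| = k^2-k+1$ points.
The $k$ sets through one point cover $1 + k(k-1)$ points, that is, all of them.
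Hence these sets form a projective plane of order $k-1$, a contradiction.
By Brooks' theorem, $N$ is a disjoint union of possibly empty sets
$M_1,\ldots,M_{\Delta}$, within each of which the $J_e$ are pairwise disjoint.
By Lemma~\ref{lem:jump}~(3), each $M_h$ is a packing.

To evaluate these packings, let $\pi_i$ be the length of the interval
$\{ t > 0 \mid i \in J_{\cal Y}(F_t) \}$. By Lemma~\ref{lem:jump}~(1) and (2),
\[
\sum_{i=1}^n \pi_i = |F|, \qquad
F[U] \leq \sum_{i \in J_{\cal Y}(U)} \pi_i \quad \mbox{for every subspace } U.
\]
With (\ref{eqn:slackness}) and Lemma~\ref{lem:jump}~(3), this gives
$\Phi_F(M_h) \geq \sum_{e \in M_h} \sum_{i \in J_e} (q_i - \pi_i)$.
Summing over $h$ and dividing by $k$, we obtain
\[
(k-1)\, \nu(F) \geq \sum_{i \in I} (q_i - \pi_i).
\]
Since $\tau(F) = |G| - |F| = \sum_{i=1}^n (q_i - \pi_i)$, it remains to show that
$q_i \leq \pi_i$ for $i \notin I$.

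Let $i \notin I$ and $\theta := q_i$, where we may assume $\theta > 0$.
As $\theta \in \Lambda$ and $J_e \subseteq I$, we have $a_{\theta e} = 0$ for all
$e \in N$. So (\ref{eqn:level_equation}) becomes
$\sum_{j :\, p_j = \theta} z_j = n_{\theta}$.
Each $v_j$ with $p_j = \theta$ and $z_j > 0$ lies in $F_{\theta}$, and does not lie
in $G_{\theta+}$ by (\ref{eqn:slackness}). Hence the subspace
$X := G_{\theta+} + F_{\theta}$ of $G_{\theta}$ satisfies
\[
\dim X \geq \ell(X) \geq \ell(G_{\theta+}) + n_{\theta}
= \dim G_{\theta+} + n_{\theta} = \dim G_{\theta}.
\]
Thus $G_{\theta} = G_{\theta+} + F_{\theta}$. Now
$G_{\theta+} \subseteq Y_{i-1} \subset Y_i \subseteq G_{\theta}$.
So any vector of $Y_i \setminus Y_{i-1}$ can be moved into $F_{\theta}$ by adding a
vector of $G_{\theta+}$, and it stays in $Y_i \setminus Y_{i-1}$. Therefore
$i \in J_{\cal Y}(F_{\theta}) \subseteq J_{\cal Y}(F_t)$ for all $t \leq \theta$,
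and $\pi_i \geq \theta$.
\end{proof}
The case $F = O$ is Theorem~\ref{thm:main}~(3).

\subsection{Algorithm}
The index in Proposition~\ref{prop:good_index} can be found from the values
$\tau(F^e)$ alone, so the algorithm needs neither generic weights nor an optimal
vertex. Approximate values suffice, and they are provided by the following result,
which is proved by the incremental Busemann subgradient method.
\begin{Thm}[{\cite[Theorem 3.5]{HiraiHoro}, with unit capacities}]\label{thm:fptas}
Consider (\ref{eqn:LP}) for $r$ nonzero subspaces of $\KK^n$ with integer weights in
$[0,C]$, and let $\tau^*$ be its optimal value. For $\delta > 0$, a rational number in
$[\tau^*, \tau^* + \delta]$ can be computed deterministically by
$O(C^2 n^5 r^3 \delta^{-2})$ operations in $\KK$ and $\QQ$.
\end{Thm}

We may assume $w_{\max} := \max_e w_e > 0$. Let $C := \lceil 2m/\epsilon \rceil$ and
$c_e := \lfloor C w_e / w_{\max} \rfloor$. Below, $g_e$, $E(F)$, $F^e$, $\tau(F)$, and
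$\Phi_F$ refer to the weight vector $c$. A potential is stored as a basis together
with its levels.
\begin{description}
\item[Local ratio algorithm for weighted subspace packing:]
\item[0:] $F^{(0)} \leftarrow O$, $j \leftarrow 0$.
\item[1:] $F \leftarrow F^{(j)}$. If $E(F) = \emptyset$, then go to {\bf 4}.
\item[2:] For each $e \in E(F)$, compute $F^e$ and a number $\sigma_e$ with
$\tau(F^e) \leq \sigma_e \leq \tau(F^e) + 1$.
\item[3:] Choose $e \in E(F)$ maximizing $\sigma_e + \rho_k g_e$. Let
$j \leftarrow j+1$, $e_j \leftarrow e$, $\gamma_j \leftarrow g_e$,
$F^{(j)} \leftarrow F^e$, and go to {\bf 1}.
\item[4:] $M \leftarrow \emptyset$. For $h = j, j-1, \ldots, 1$, add $e_h$ to $M$ if
$F^{(h)}[S_M] < F^{(h-1)}[S_M] + \gamma_h$. Output $M$.
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
By (\ref{eqn:shrink}), the final value of $j$ is at most $m$.
By Proposition~\ref{prop:good_index} and the choice in step {\bf 3},
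\[
\tau(F^{(h-1)}) \leq \tau(F^{(h)}) + \rho_k \gamma_h + 1 \quad (h \in [j]).
\]
Since $\tau(F^{(j)}) = 0$, we get $\tau_c^* \leq \rho_k \sum_h \gamma_h + m$.
Applying Lemma~\ref{lem:nu} for $h = j,\ldots,1$ shows that the output $M$ is a packing
with $c(M) = \Phi_O(M) \geq \sum_h \gamma_h$. Feasible solutions of (\ref{eqn:LP}) lie
in $[0,1]^m$, so $\tau_c^* \geq C \tau_w^*/w_{\max} - m$. Using
$w_{\max} \leq \tau_w^*$, we obtain
\[
\rho_k\, w(M) \geq \frac{w_{\max}}{C}\, \rho_k\, c(M)
\geq \tau_w^* - \frac{2m\, w_{\max}}{C} \geq (1-\epsilon)\, \tau_w^*.
\]

All levels remain integers in $[0,C]$. Indeed, a level $p_i$ that is raised along
$S_e$ is one of the terms of $F[S_e]$, so its new value is at most
$F[S_e] + g_e = c_e$. By (\ref{eqn:residual}), $|F^e| + \tau(F^e)$ is therefore the
optimal value of an instance of (\ref{eqn:LP}) with at most $m+n$ subspaces and
integer weights in $[0,C]$. Theorem~\ref{thm:fptas} with $\delta = 1$ gives
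$\sigma_e$ by $O(C^2 n^5 (m+n)^3)$ operations. There are at most $m^2$ such calls,
and they dominate the rest of the computation.
\end{proof}

The rational numbers in Theorem~\ref{thm:fptas} have polynomial
bit-length~\cite{HiraiHoro}. So over a finite field, the algorithm runs in time
polynomial in the input size and $1/\epsilon$. For $\KK = \QQ$, we do not claim a
bound on the bit-length of the bases.

\section{Applications}\label{sec:applications}

Throughout this section, $\rho_k$ may be replaced by $k-1$ in the case of
Theorem~\ref{thm:main}~(3).

\subsection{Random packings}
Because Theorem~\ref{thm:main} holds for all weights, it has a polyhedral form.
\begin{Thm}\label{thm:random}
For every feasible solution $x$ of (\ref{eqn:LP}), there is a probability
distribution on packings $M$ such that $\Pr[e \in M] = x_e/\rho_k$ for all
$e \in [m]$.
\end{Thm}
\begin{proof}
Let $Q$ be the convex hull of the characteristic vectors of packings, and suppose
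that $x/\rho_k \notin Q$. Then some $w \in \RR^m$ satisfies
$w^{\top} x/\rho_k > \max_{y \in Q} w^{\top} y$. Replace the negative components of
$w$ by zero. The left side does not decrease. The right side does not change, since
subsets of packings are packings. This contradicts Theorem~\ref{thm:main}.
\end{proof}

\subsection{Brascamp--Lieb polytopes}
Let $B_e : \RR^n \to \RR^{r_e}$ $(e \in [m])$ be surjective linear maps with
$1 \leq r_e \leq k$. Their {\em Brascamp--Lieb polytope} consists of the
$u \in \RR^m_{\geq 0}$ such that
\begin{equation}\label{eqn:BL}
\sum_{e=1}^m u_e r_e = n, \qquad
\sum_{e=1}^m u_e \dim B_e V \geq \dim V \quad (V: \mbox{subspace of } \RR^n).
\end{equation}
By Bennett et al.~\cite{BCCT}, these are exactly the exponents for which the
Brascamp--Lieb inequality holds with a finite constant.
Call $M \subseteq [m]$ {\em jointly surjective} if the map
$(B_e)_{e \in M} : \RR^n \to \bigoplus_{e \in M} \RR^{r_e}$ is onto.
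Equivalently, after a change of basis of $\RR^n$, these maps are projections onto
disjoint sets of coordinates.

\begin{Thm}\label{thm:BL}
If $u$ belongs to the Brascamp--Lieb polytope, then $u/\rho_k$ is a convex
combination of characteristic vectors of jointly surjective sets.
In particular, if the polytope is nonempty, then some jointly surjective set $M$
satisfies $\sum_{e \in M} r_e \geq n/\rho_k$.
\end{Thm}
\begin{proof}
We use the translation of~\cite{FSG}. Let $S_e$ be the row space of $B_e$. Then the
jointly surjective sets are the packings. For $X = V^{\bot}$ we have
$\dim (S_e \cap X) = r_e - \dim B_e V$. So, given the equation in (\ref{eqn:BL}), the
inequality for $V$ in (\ref{eqn:BL}) is equivalent to the inequality for $X$ in
(\ref{eqn:LP}). Apply Theorem~\ref{thm:random} to $u$. The expectation of
$\sum_{e \in M} r_e$ is $n/\rho_k$.
\end{proof}

\section{Relation to hypergraph matching and matchoid LPs}\label{sec:relation}

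Finally we compare (\ref{eqn:LP}) with the finite LPs studied
in~\cite{CongZhao,FKS}.
\begin{Lem}\label{lem:split}
Suppose that $\KK^n = V_1 \oplus \cdots \oplus V_h$ and that
$S_e = \bigoplus_{a=1}^h (S_e \cap V_a)$ for all $e$. For $x \geq 0$, the
inequalities in (\ref{eqn:LP}) follow from those in which $X$ is contained in a
single $V_a$.
\end{Lem}
\begin{proof}
For a subspace $U$, let $U^{(a)}$ be the projection of
$U \cap (V_1 \oplus \cdots \oplus V_a)$ to $V_a$. Then
$\dim U = \sum_a \dim U^{(a)}$. By the assumption on $S_e$, we have
$(S_e \cap X)^{(a)} \subseteq S_e \cap X^{(a)}$. Hence
\[
\sum_e x_e \dim (S_e \cap X) \leq \sum_a \sum_e x_e \dim (S_e \cap X^{(a)})
\leq \sum_a \dim X^{(a)} = \dim X. \qedhere
\]
\end{proof}

Consider a $k$-matchoid, that is, loopless matroids on sets
$E_1,\ldots,E_h$ covering $[m]$ such that each $e$ lies in at most $k$ of the $E_a$.
Suppose that the $a$-th matroid is represented by vectors $u_{a,e}$ in a $\KK$-vector
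space $V_a$, and let
$S_e := \langle u_{a,e} \mid a : e \in E_a \rangle \subseteq \bigoplus_a V_a$.
The packings are the sets $M$ such that each $M \cap E_a$ is independent.
By Lemma~\ref{lem:split}, the constraints of (\ref{eqn:LP}) say that each restriction
$x|_{E_a}$ lies in the matroid polytope. So Theorem~\ref{thm:main}~(1) contains the
bound of~\cite{CongZhao} for matroids represented over a common field.
Their theorem also covers nonrepresentable matchoids, which ours does not.

If all $V_a$ are coordinate lines, then (\ref{eqn:LP}) becomes the fractional matching
LP of a hypergraph on $[n]$, as also shown in~\cite[Section 5]{HiraiHoro}.
This transfers the classical extremal example to every field.

\begin{proof}[Proof of Theorem~\ref{thm:main}~(2)]
Let $m = n = k^2-k+1$. Let $S_1,\ldots,S_m$ be the coordinate subspaces given by the
lines of a projective plane of order $k-1$, or by the edges of a triangle if $k=2$.
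Any two of these sets meet, so $\nu_w = 1$ for unit weights $w$.
Each point lies in $k$ of them, so $x = (1/k,\ldots,1/k)$ is feasible by
Lemma~\ref{lem:split}. Hence $\tau_w^* \geq (k^2-k+1)/k = \rho_k$, and equality holds
by part (1).
\end{proof}

For $\KK = \RR$, this $x$ also satisfies (\ref{eqn:BL}) for the corresponding
coordinate projections, and $n/\rho_k = k$. So Theorem~\ref{thm:BL} is sharp for the
same values of $k$.

\begin{thebibliography}{99}

\bibitem{BarYehudaEven}
R.~Bar-Yehuda and S.~Even.
A local-ratio theorem for approximating the weighted vertex cover problem.
{\em Annals of Discrete Mathematics}, 25:27--45, 1985.

\bibitem{BCCT}
J.~Bennett, A.~Carbery, M.~Christ, and T.~Tao.
The Brascamp--Lieb inequalities: finiteness, structure and extremals.
{\em Geometric and Functional Analysis}, 17:1343--1415, 2008.

\bibitem{BDLSV}
K.~B\'erczi, S.~Dughmi, V.~Livanos, J.~A. Soto, and V.~Verdugo.
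The strong secretary conjecture is true for linear matroids.
arXiv:2609.20797, 2026.

\bibitem{Brooks}
R.~L. Brooks.
On colouring the nodes of a network.
{\em Proceedings of the Cambridge Philosophical Society}, 37:194--197, 1941.

\bibitem{BruckRyser}
R.~H. Bruck and H.~J. Ryser.
The nonexistence of certain finite projective planes.
{\em Canadian Journal of Mathematics}, 1:88--93, 1949.

\bibitem{ChanLau}
Y.~H. Chan and L.~C. Lau.
On linear and semidefinite programming relaxations for hypergraph matching.
{\em Mathematical Programming}, 135:123--148, 2012.

\bibitem{CongZhao}
Y.~Cong and Y.~Zhao.
Integrality-gap bounds for weighted matchoids and matroid intersection.
arXiv:2609.21477, 2026.

\bibitem{FSG}
C.~Franks, T.~Soma, and M.~X. Goemans.
Shrunk subspaces via operator Sinkhorn iteration.
In {\em Proceedings of the ACM-SIAM Symposium on Discrete Algorithms (SODA)}, 2023.

\bibitem{Furedi}
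Z.~F\"uredi.
Maximum degree and fractional matchings in uniform hypergraphs.
{\em Combinatorica}, 1:155--162, 1981.

\bibitem{FKS}
Z.~F\"uredi, J.~Kahn, and P.~D. Seymour.
On the fractional matching polytope of a hypergraph.
{\em Combinatorica}, 13:167--180, 1993.

\bibitem{GJS}
P.~Garg, L.~Jordan, and O.~Svensson.
Semi-streaming algorithms for submodular matroid intersection.
arXiv:2102.04348, 2021.

\bibitem{GroflinHoffman}
H.~Gr\"oflin and A.~J. Hoffman.
Lattice polyhedra II: generalization, constructions and examples.
{\em Annals of Discrete Mathematics}, 15:189--203, 1982.

\bibitem{HiraiHoro}
H.~Hirai.
Horospherically convex optimization for fractional subspace packing and its
applications. arXiv:2608.13972, 2026.

\bibitem{HiraiPolytopes}
H.~Hirai.
On integral polytopes related to Edmonds' problem.
arXiv:2609.19703, 2026.

\bibitem{LSV}
J.~Lee, M.~Sviridenko, and J.~Vondr\'ak.
Matroid matching: the power of local search.
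{\em SIAM Journal on Computing}, 42:357--379, 2013.

\bibitem{SingerThiery}
N.~Singer and T.~Thiery.
Better approximation for weighted $k$-matroid intersection.
arXiv:2411.19366, 2024.

\bibitem{VandeVate}
J.~H. Vande Vate.
Fractional matroid matchings.
{\em Journal of Combinatorial Theory, Series B}, 55:133--145, 1992.

\end{thebibliography}

\end{document}
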